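\documentclass[oneside]{amsart}
\usepackage[lmargin=30mm,rmargin=30mm,bmargin=25mm,tmargin=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\p{\mathbb{P}}
\newcommand\Q{\mathbb{Q}}
\newcommand\mH{\mathcal{H}}
\newcommand\da{\downarrow}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ov}[1]{\overline{#1}}

\title{The modulus of continuity of the convex minorant of a L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

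\begin{document}

\begin{abstract}
We give an integral test, in terms of the Gaussian coefficient and the L\'evy measure, that decides for every L\'evy process and every modulus $h$ whether the convex minorant is $h$-H\"older continuous. For concave $h$ we identify the local H\"older constant at each end of the time interval. We also characterise the processes whose convex minorant has an exact modulus of continuity.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

The convex minorant of a L\'evy process is a piecewise linear random function with an explicit law~\cite{PUB}, whose smoothness depends delicately on the small jumps of the process~\cite{Smooth,HowSmooth}. Gonz\'alez C\'azares, Kramer-Bang and Mijatovi\'c~\cite[Thm~1.1]{GKM} determined the exponents $r$ for which it is $r$-H\"older continuous, except that $r=1/2$ was left undecided for a class of processes with Blumenthal--Getoor index $2$. In~\cite[Sec.~3]{GKM} they asked what happens when $t^r$ is replaced by a general concave function $h$. In this paper we solve the problem for all L\'evy processes and all $h$, and we compute the local H\"older constant. The outcome for power functions, which has no undecided case, is in Table~\ref{tab:Holder}.

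Fix $T>0$ and let $C$ be the largest convex function on $[0,T]$ lying below the path of a real L\'evy process $X$. Since $C$ is Lipschitz precisely when $X$ has finite variation~\cite[Prop.~1.3]{Smooth}, we take $X$ to be of infinite variation throughout. Let $\mH$ be the class of concave increasing bijections $h$ of $[0,\infty)$ with $h(t)/t\to\infty$ as $t\da0$. Set
\[
\omega(\delta)\coloneqq\sup_{\substack{0\le u\le t\le T\\ t-u\le\delta}}|C_t-C_u|
\qquad\text{and}\qquad
H_h\coloneqq\sup_{0\le u<t\le T}\frac{|C_t-C_u|}{h(t-u)},
\]
and call $C$ \emph{$h$-H\"older} if $H_h<\infty$. Working in $\mH$ loses nothing, as the question for any non-decreasing $h$ reduces to this class (see Subsection~\ref{subsec:general}).

Let $\sigma^2$ be the Gaussian coefficient of $X$ and $\nu$ the \emph{restriction to $(-1,1)$} of its L\'evy measure (see~\cite{Sato}). For $u>0$ define
\[
\ov\nu(u)\coloneqq\nu(\R\setminus[-u,u]),\qquad
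M(u)\coloneqq\int_{\R\setminus[-u,u]}|x|\,\nu(\D x),\qquad
V(u)\coloneqq\sigma^2+\int_{[-u,u]}x^2\nu(\D x).
\]
With the convention $\inf\emptyset=\infty$, put
\[
J_p\coloneqq\int|x|^p\nu(\D x)
\qquad\text{and}\qquad
\lambda_2\coloneqq\inf\bigg\{R>0:\int_0^1e^{-R^2/(2V(u))}\frac{\D u}{u}<\infty\bigg\}.
\]

\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
Exponent & When is $C$ $r$-H\"older? & $\limsup_{\delta\da0}\omega(\delta)/\delta^r$ in that case\\
\hline\hline
$0<r<1/2$ & always & $0$\\
\hline
$r=1/2$ & if and only if $\lambda_2<\infty$ & $\lambda_2$\\
\hline
$1/2<r<1$ & if and only if $\sigma^2=0$ and $J_{1/r}<\infty$ & $0$\\
\hline
\end{tabular}
\medskip
\caption{\label{tab:Holder}Power moduli for a process of infinite variation. The second row settles the case left open in~\cite{GKM}. Note that $\lambda_2=\infty$ if $\sigma^2>0$.}
\end{table}

\subsection{\texorpdfstring{$h$}{h}-H\"older continuity and \texorpdfstring{$h$}{h}-slopes}

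Let $(\ell_n)_{n\in\N}$ and $(\xi_n)_{n\in\N}$ be the lengths and heights of the faces (maximal linear segments) of $C$. The supremum of the $h$-slopes, $k_h\coloneqq\sup_n|\xi_n|/h(\ell_n)$, is a lower bound for $H_h$. Define
\begin{equation}\label{eq:lambda}
\lambda_h^\pm\coloneqq\inf\bigg\{R>0:\int_0^1\p(\pm X_t>Rh(t))\frac{\D t}{t}<\infty\bigg\},
\qquad\lambda_h\coloneqq\max\{\lambda_h^+,\lambda_h^-\}.
\end{equation}
Our test is stated in terms of
\[
F(t,u)\coloneqq t\ov\nu(u)+\inf_{\theta\ge0}e^{t\phi_u(\theta)-2\theta u},
\quad\text{where}\quad
\phi_u(\theta)\coloneqq\frac{\sigma^2\theta^2}{2}+\int_{[-u,u]}(\cosh(\theta x)-1)\,\nu(\D x).
\]

\begin{theorem}\label{thm:main}
Let $X$ be a L\'evy process of infinite variation and $h\in\mH$.
\begin{itemize}
\item[\textup{(i)}] Almost surely,
\[
\limsup_{\delta\da0}\frac{\omega(\delta)}{h(\delta)}
=\limsup_{t\da0}\frac{|X_t|}{h(t)}
=\limsup_{n\to\infty}\frac{|\xi_n|}{h(\ell_n)}=\lambda_h.
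\]
Thus $H_h$ and $k_h$ are both a.s.\ finite if $\lambda_h<\infty$, and both a.s.\ infinite otherwise.
\item[\textup{(ii)}] The convex minorant is a.s.\ $h$-H\"older if and only if
\begin{equation}\label{eq:test}
\int_0^1F(t,ch(t))\frac{\D t}{t}<\infty
\end{equation}
for some $c>0$. More precisely, \eqref{eq:test} holds for $c>2\lambda_h$ and fails for $c<\lambda_h/5$.
\end{itemize}
\end{theorem}

Part~(i) also answers, for these $X$ and $h$, the question in~\cite[Rem.~2.4]{GKM}: Khintchine's test for upper functions holds without any loss in the constants.

Theorem~\ref{thm:main} follows from a one-sided result, which treats the two ends of $[0,T]$ separately and expresses $\lambda_h^\pm$ exactly through $(\sigma^2,\nu)$. For $t,b>0$, $\theta\ge0$ and $y\in\R$, let
\[
\psi_b(\theta)\coloneqq\frac{\sigma^2\theta^2}{2}+\int_{(-1,b]}(e^{\theta x}-1-\theta x)\,\nu(\D x),
\qquad G(t,b,y)\coloneqq\inf_{\theta\ge0}e^{t\psi_b(\theta)-\theta y}.
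\]
Let $\pi_{t,b}$ be the compound Poisson law with the finite L\'evy measure $t\nu|_{(b,1)}$, shifted to have mean zero. For $c>0$ define
\begin{align*}
j_h&\coloneqq\inf\bigg\{R>0:\int_0^1\nu((Rh(t),1))\,\D t<\infty\bigg\},\\
\Lambda_h(c)&\coloneqq\inf\bigg\{R>0:\int_0^1G(t,ch(t),Rh(t))\frac{\D t}{t}<\infty\bigg\},\\
\Lambda_h^*(c)&\coloneqq\inf\bigg\{R>0:\int_0^1\int_\R G(t,ch(t),Rh(t)-z)\,\pi_{t,ch(t)}(\D z)\frac{\D t}{t}<\infty\bigg\}.
\end{align*}
We write $x^\pm\coloneqq\max\{\pm x,0\}$.

\begin{theorem}\label{thm:one-sided}
Let $X$ be a L\'evy process of infinite variation and $h\in\mH$.
\begin{itemize}
\item[\textup{(i)}] Almost surely, $\limsup_{t\da0}X_t^\pm/h(t)=\limsup_{n\to\infty}\xi_n^\pm/h(\ell_n)=\lambda_h^\pm$ and
\[
\limsup_{t\da0}\frac{C_0-C_t}{h(t)}=\lambda_h^-,\qquad
\limsup_{t\da0}\frac{C_T-C_{T-t}}{h(t)}=\lambda_h^+.
\]
\item[\textup{(ii)}] We have $j_h\le\lambda_h^+$, and $\lambda_h^+\le\Lambda_h(c)\le\lambda_h^++c$ for every $c>j_h$.
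\item[\textup{(iii)}] We have $\lambda_h^+\le\Lambda^*_h(c)\le\lambda_h^++c$ for every $c>0$. Hence $\lambda_h^+=\lim_{c\da0}\Lambda_h^*(c)$.
\end{itemize}
\end{theorem}

Applying (ii) and (iii) to $-X$ gives $\lambda_h^-$. Convolution powers of $\nu$ enter through $\pi_{t,b}$, but by~(ii) they are not needed to decide finiteness, nor to find the value when $j_h\in\{0,\infty\}$. If $h$ grows at least like some power, the two-sided constant takes a Gaussian form.

\begin{corollary}\label{cor:regular}
Let $h\in\mH$ and suppose that $h(t)/t^a$ is non-decreasing near $0$ for some $a>0$. If $\int_0^1\ov\nu(h(t))\D t=\infty$, then $\lambda_h=\infty$. Otherwise
\[
\lambda_h=\Gamma_h\coloneqq\inf\bigg\{R>0:\int_0^1\exp\Big(-\frac{R^2h(t)^2}{2tV(h(t))}\Big)\frac{\D t}{t}<\infty\bigg\}.
\]
\end{corollary}

This yields Table~\ref{tab:Holder}. Indeed, for $h(t)=t^r$ we have $\int_0^1\ov\nu(h(t))\D t=J_{1/r}$, and $\Gamma_h$ equals $0$ for $r<1/2$ and $\lambda_2$ for $r=1/2$. For $r>1/2$ it is infinite if $\sigma^2>0$. It vanishes if $\sigma^2=0$ and $J_{1/r}<\infty$, because $e^{-x}\le1/x$ and $\int_0^1t^{-2r}V(t^r)\D t\le J_{1/r}/(2r-1)$. The growth hypothesis in Corollary~\ref{cor:regular} cannot be removed, see Example~\ref{ex:irregular}.

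We call $h$ an \emph{exact} modulus of continuity of $C$ if $\limsup_{\delta\da0}\omega(\delta)/h(\delta)\in(0,\infty)$ a.s.

\begin{theorem}\label{thm:exact}
Let $X$ be a L\'evy process of infinite variation.
\begin{itemize}
\item[\textup{(i)}] If $\liminf_{u\da0}uM(u)/V(u)=0$, then $C$ has an exact modulus of continuity in $\mH$.
\item[\textup{(ii)}] Otherwise it has none: for every $h\in\mH$, the constant $\lambda_h$ is $0$ if $\int_0^1\ov\nu(h(t))\D t<\infty$ and is infinite if the integral diverges.
\end{itemize}
\end{theorem}

In~\cite{GKM}, $\frac12$-H\"older continuity is deduced from the finiteness of $K_{1/2}\coloneqq\|C'\|_{L^2(0,T)}$. This holds a.s.\ exactly when $I_2\coloneqq\int_0^1\E[\min\{X_t^2/t,1\}]t^{-1}\D t$ is finite, and the authors suspected that $\lambda_2=0$ implies $I_2<\infty$. Their sufficient condition for $I_2<\infty$ turns out to be necessary, which disproves this.

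\begin{proposition}\label{prop:L2}
We have $I_2<\infty$ if and only if $\sigma^2=0$ and $\int x^2\log(1/|x|)\,\nu(\D x)<\infty$.
\end{proposition}

\begin{example}
Let $\sigma^2=0$. If $V(u)=1/(2\log\log(1/u))$ for small $u$, as in the undecided example~\cite[Ex.~1.6]{GKM}, then $\lambda_2=1$. So $C$ is $\frac12$-H\"older and $\limsup_{\delta\da0}\omega(\delta)/\sqrt\delta=1$ a.s. If $V(u)=1/\log(1/u)$ for small $u$, then $\lambda_2=0$ while $\int x^2\log(1/|x|)\nu(\D x)=\int_0^1V(u)u^{-1}\D u=\infty$. So $I_2=\infty$, although $\omega(\delta)=o(\sqrt\delta)$ a.s.
\end{example}

\begin{example}
Let $X$ be symmetric with $\sigma^2=0$ and $\nu=\sum_{n\ge1}x_n^{-1}(\delta_{x_n}+\delta_{-x_n})$, where $x_n=2^{-4^n}$. Then $V(u)\le4u$ and $M(u)\to\infty$, so $C$ has no exact modulus of continuity. On the other hand, $u^2\ov\nu(u)/V(u)\to0$ along $u=2x_n$. By the theorem of Wee and Kim~\cite{WK} (see~\cite[Sec.~3.1]{GKM}), this gives $\limsup_{t\da0}|X_t|/h^*(t)\in(0,\infty)$ a.s.\ for some non-decreasing $h^*$. Exact moduli for $C$ and exact upper functions for $X$ thus exist under different conditions.
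\end{example}

\subsection{Strategy for the proofs and connections with the literature}

Since $-h$ is convex, a bound $X\ge-Rh$ is inherited by $C$. This elementary observation (Lemma~\ref{lem:path}) replaces the use of H\"older's inequality in~\cite{GKM}, and together with~\cite[Thm~2.2]{BDM} it already gives the second row of Table~\ref{tab:Holder}. Related comparisons between the path and $C'$ appear in~\cite[Sec.~2.5]{HowSmooth}. The main work is to evaluate $\limsup_{t\da0}X_t^+/h(t)$ for an arbitrary $h\in\mH$. We bound it from below using the 0--1 law for the faces of $C$ from~\cite{Smooth,GKM}, and from above by a maximal inequality. The passage to $(\sigma^2,\nu)$ uses a converse of the Chernoff bound that loses essentially one jump in the level (Lemma~\ref{lem:ID}).

The study of upper functions at zero goes back to Khintchine~\cite{Kh}, whose test determines the limit up to a constant factor. Bertoin, Doney and Maller~\cite{BDM} treat power functions. In the one-sided problem with $r\in(1/2,1)$, they show that the limit can be positive and finite, without identifying it. The formula in Corollary~\ref{cor:regular} is due to Savov~\cite{Savov09} and Einmahl~\cite[Thm~2.3]{Einmahl} when $\sigma^2=0$ and $a>1/3$; their monotonicity assumption on $h(t)/t$ is weaker than concavity. Savov~\cite{Savov10} gives a one-sided criterion, under conditions on the norming function, for the limit to be zero, positive or infinite. This overlaps with the finiteness assertion of Theorem~\ref{thm:one-sided}(ii). Dichotomies like Theorem~\ref{thm:exact}(ii) are proved under other hypotheses by Wee and Kim~\cite{WK} and K\"uhn~\cite{Kuhn}.

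Several of our tools have precedents for sums of independent variables. Criteria for arbitrary normalisations were given by Martikainen and Petrov~\cite{MP}, and criteria through truncated moment generating functions by Nagaev~\cite{Nagaev}. The precision of the exponential bound is studied by Hahn and Klass~\cite{HK}, and the existence of exact normalisations by Kesten~\cite{Kesten} and Pruitt~\cite{Pruitt}. The integral in the proof of Lemma~\ref{lem:jumps} is of the type introduced by Erickson~\cite{Erickson}.

\section{Proofs}
\label{sec:proofs}

We start with a deterministic lemma.

\begin{lemma}\label{lem:path}
Let $f:[0,T]\to\R$ be bounded with $f(0)=0$, let $g$ be its convex minorant and let $h\in\mH$. Then
\begin{gather}
g(s)-g(0)\le g(u+s)-g(u)\le g(T)-g(T-s)\qquad\text{for }0\le u\le u+s\le T,\label{eq:incr}\\
\limsup_{t\da0}\frac{g(0)-g(t)}{h(t)}=\limsup_{t\da0}\frac{f(t)^-}{h(t)}.\label{eq:path}
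\end{gather}
\end{lemma}

\begin{proof}
The inequalities~\eqref{eq:incr} hold for any convex function. Note that $g$ and $f$ agree at $0$ and $T$. Since $g(t)\le\min\{f(t),tf(T)/T\}$ and $t/h(t)\to0$, we get ``$\ge$'' in~\eqref{eq:path}. If $R$ exceeds the right-hand side of~\eqref{eq:path}, then $f\ge-Rh$ on some interval $[0,\eta]$. With $A=\sup|f|/\eta$, the convex function $t\mapsto-Rh(t)-At$ lies below $f$ on $[0,T]$, and hence below $g$. This gives ``$\le$''.
\end{proof}

The only property of the law of $C$ that we use is the following 0--1 law~\cite[Prop.~2.2]{GKM}, derived there from~\cite[Thm~3.1]{Smooth}. For measurable $f:\R\times(0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:01}
\sum_{n\in\N}f(\xi_n,\ell_n)\text{ is a.s.\ finite if }\int_0^1\E[\min\{f(X_t,t),1\}]\frac{\D t}{t}<\infty,\text{ and a.s.\ infinite otherwise.}
\end{equation}

The next lemma is proved in Appendix~\ref{app}.

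\begin{lemma}\label{lem:ID}
For $\ve\in(0,1]$ and $K\ge1$ there are constants $\kappa_\ve,\kappa_{\ve,K}>0$ such that the following holds. Let $b>0$ and let $Y$ be a centred infinitely divisible variable whose L\'evy measure $\mu$ has bounded support contained in $(-\infty,b]$. Then:
\begin{itemize}
\item[\textup{(i)}] $\p(Y>-\ve b)\ge\kappa_\ve$;
\item[\textup{(ii)}] $\p(Y>y-(1+\ve)b)\ge\kappa_{\ve,K}\inf_{\theta\ge0}\E[e^{\theta(Y-y)}]$ for all $y\le Kb$;
\item[\textup{(iii)}] if $\mu$ is carried by $[-b,b]$ and $Y$ has variance $v>0$, then $\p(|Y|>y-2b)\ge\kappa_{1,K}e^{-y^2/(2v)}$ for all $y\in[0,Kb]$.
\end{itemize}
\end{lemma}

A jump of modulus at least $1$ occurs before time $t$ with probability $O(t)$, and $t=o(h(t))$. So deleting these jumps and changing the drift affects neither $\lambda_h^\pm$ nor $\limsup_{t\da0}X_t^\pm/h(t)$. When computing these quantities, we may and do assume that $X$ is centred with L\'evy measure $\nu$. For $b>0$ we use two decompositions into independent processes:
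\begin{equation}\label{eq:dec}
X_t=Y_t^b+Z_t^b-tD(b)=U_t^b+W_t^b,\qquad\text{where }D(b)\coloneqq\int_{(b,1)}x\,\nu(\D x).
\end{equation}
Here $Z_t^b\ge0$ is the sum of the jumps exceeding $b$, and $W_t^b$ is the compensated sum of the jumps of modulus exceeding $b$. The processes $Y^b$ and $U^b$ are centred, $\E[e^{\theta Y_t^b}]=e^{t\psi_b(\theta)}$, and $U_t^b$ has variance $tV(b)$.

\begin{lemma}\label{lem:jumps}
Let $h\in\mH$.
\begin{itemize}
\item[\textup{(i)}] If $\int_0^1\nu((ch(t),1))\D t<\infty$ for some $c>0$, then $tD(ch(t))=o(h(t))$ as $t\da0$.
\item[\textup{(ii)}] We have $j_h\le\lambda_h^+$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $c>0$, let $g(x)\coloneqq h^{-1}(x/c)/x$. Since $h\in\mH$, the function $g$ is non-decreasing and $g(0+)=0$. By Fubini's theorem,
\begin{equation}\label{eq:g}
\int_0^1\nu((ch(t),1))\,\D t<\infty\iff\int_{(0,1)}g(x)x\,\nu(\D x)<\infty.
\end{equation}

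(i) If $b=ch(t)<\eta$, then $tD(b)/b=g(b)D(b)\le\int_{(0,\eta]}g(x)x\,\nu(\D x)+g(b)D(\eta)$. Let $t\da0$ and then $\eta\da0$.

(ii) Let $c>R>\lambda_h^+$ and choose $\ve>0$ with $(1-2\ve)c\ge R$. Define
\[
b(t)\coloneqq\inf\{b\ge ch(t):tD(b)\le\ve b\}.
\]
As $D$ is right-continuous, $b=b(t)$ satisfies $t\nu((b,1))\le tD(b)/b\le\ve$. If $Y_t^b>-\ve b$ and $Z_t^b>0$, then $X_t>(1-2\ve)b\ge Rh(t)$. Hence Lemma~\ref{lem:ID}(i) gives
\[
\p(X_t>Rh(t))\ge\kappa_\ve\big(1-e^{-t\nu((b(t),1))}\big)\ge\tfrac12\kappa_\ve\,t\,\nu((b(t),1)),
\]
and so $\int_0^1\nu((b(t),1))\D t<\infty$. We have $b(t)<x$ whenever $ch(t)<x$ and $tD(x-)<\ve x$. By Fubini's theorem, it follows that
\[
\rho(\eta)\coloneqq\int_{(0,\eta)}\min\{g(x),\ve/D(x-)\}\,x\,\nu(\D x)
\]
is finite for small $\eta>0$. Therefore $\rho(\eta)\to0$ as $\eta\da0$.

Suppose that $g(y)D(y-)>\ve$ along a sequence $y\da0$, so that $D(y-)\to\infty$. For such $y$, the minimum above is at least $\ve/D(y-)$ for all $x\ge y$. Thus $\rho(\eta)\ge\ve(1-D(\eta-)/D(y-))\to\ve$ for every $\eta>0$, a contradiction. Hence the minimum equals $g(x)$ for all small $x$, and~\eqref{eq:g} yields $j_h\le c$.
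\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one-sided}]
By Blumenthal's 0--1 law, $L^\pm\coloneqq\limsup_{t\da0}X_t^\pm/h(t)$ are a.s.\ constant. Steps 1 and 2, with Step 2 applied to both $X$ and $-X$, prove part~(i).

\underline{Step 1.} We apply~\eqref{eq:path} to $X$ and to $t\mapsto X_{T-t}-X_T$, whose convex minorant is $t\mapsto C_{T-t}-C_T$. The right-continuous version of the reversed path has the law of $-X$, and passing to it does not change the upper limit because $h$ is continuous. Hence
\[
\limsup_{t\da0}\frac{C_0-C_t}{h(t)}=L^-,\qquad\limsup_{t\da0}\frac{C_T-C_{T-t}}{h(t)}=L^+\qquad\text{a.s.}
\]
By~\eqref{eq:01}, applied to the indicator of $\{\pm x>Rh(t)\}$ for rational $R>0$, we have $\limsup_n\xi_n^\pm/h(\ell_n)=\lambda_h^\pm$ a.s. By~\eqref{eq:incr}, $C_{\ell_n}-C_0\le\xi_n\le C_T-C_{T-\ell_n}$. Since $\ell_n\to0$, we conclude that $\lambda_h^\pm\le L^\pm$.

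\underline{Step 2.} We show that $L^+\le\lambda_h^+$. Let $R>\lambda_h^+$, $\ve\in(0,1)$ and $b=Rh(t)$. By Lemma~\ref{lem:jumps}, $2tD(b)\le\ve b$ for small $t$. Then~\eqref{eq:dec} and Lemma~\ref{lem:ID}(i) give
\[
\p(X_u>-2\ve b)\ge\p(Y_u^b>-\ve b)\ge\kappa_\ve,\qquad u\in[0,2t].
\]
For $s\in[t,(1+\ve)t]$, concavity gives $Rh(s)\le(1+\ve)b$. The strong Markov property at the first passage time above $(1+3\ve)b$ therefore yields
\[
\kappa_\ve\,\p\Big(\sup_{u\le t}X_u>(1+3\ve)Rh(t)\Big)\le\p(X_s>Rh(s)),\qquad s\in[t,(1+\ve)t].
\]
Take $t=t_n\coloneqq(1+\ve)^{-n}$, integrate with respect to $s^{-1}\D s$ and sum over $n$. By the Borel--Cantelli lemma, a.s.\ $\sup_{u\le t_n}X_u\le(1+3\ve)Rh(t_n)$ for all large $n$. Since $h(t_n)\le(1+\ve)h(t_{n+1})$, we get $L^+\le(1+\ve)(1+3\ve)R$. Now let $\ve\da0$ and $R\da\lambda_h^+$.

\underline{Step 3.} We prove (ii), whose first claim is Lemma~\ref{lem:jumps}(ii). Let $c>j_h$ and $b=ch(t)$. By~\eqref{eq:dec} and the Chernoff bound,
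\[
\p(X_t>Rh(t))\le t\nu((b,1))+G(t,b,Rh(t)),
\]
so $\lambda_h^+\le\Lambda_h(c)$. Conversely, let $R>\lambda_h^+$ and $\ve\in(0,1)$. For small $t$ we have $X_t\ge Y_t^b-\ve b$ by Lemma~\ref{lem:jumps}(i). Lemma~\ref{lem:ID}(ii) with $K=R/c+3$ gives
\[
\kappa_{\ve,K}\,G\big(t,b,Rh(t)+(1+2\ve)b\big)\le\p(Y_t^b>Rh(t)+\ve b)\le\p(X_t>Rh(t)).
\]
Hence $\Lambda_h(c)\le R+(1+2\ve)c$, and (ii) follows.

\underline{Step 4.} We prove (iii). Let $c>0$ and $b=ch(t)$. The variable $Z_t^b-tD(b)$ has law $\pi_{t,b}$. Conditioning on it and applying the Chernoff bound to $Y_t^b$ gives $\lambda_h^+\le\Lambda_h^*(c)$.

For the other inequality assume $\lambda_h^+<\infty$. We first show that $tD(b)=O(b)$ as $t\da0$. Fix $c'>\max\{c,\lambda_h^+\}$ and put $b'=c'h(t)$. Then $tD(b)\le tD(b')+b't\nu((b,b'])$, and $tD(b')=o(b')$ by Lemma~\ref{lem:jumps}. Suppose that $t\nu((b,b'])\to\infty$ along a sequence $t\da0$, and let $S_t$ be the compensated sum of the jumps in $(b,b']$. These jumps are negligible compared with the standard deviation of $S_t$, so $\p(S_t>3b')\to1/2$ along the sequence by the central limit theorem. The variable $X_t-S_t=Y_t^b+Z_t^{b'}-tD(b')$ is independent of $S_t$, and for small $t$ it exceeds $-2b'$ with probability at least $\kappa_1$. Thus $\p(X_t>c'h(t))\not\to0$, contradicting $L^+=\lambda_h^+<c'$. So $tD(b)=O(b)$.

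Let $R>\lambda_h^+$ and $\ve\in(0,1)$. As $\pi_{t,b}$ is carried by $[-tD(b),\infty)$, there is $K$ such that $Rh(t)+(1+\ve)b-z\le Kb$ for all small $t$ and $\pi_{t,b}$-a.e.\ $z$. Lemma~\ref{lem:ID}(ii) gives
\[
\kappa_{\ve,K}\int_\R G\big(t,b,Rh(t)+(1+\ve)b-z\big)\,\pi_{t,b}(\D z)\le\p(X_t>Rh(t)).
\]
Hence $\Lambda_h^*(c)\le R+(1+\ve)c$, which completes the proof.
\end{proof}

Applying Lemma~\ref{lem:jumps} to $X$ and $-X$ gives two facts used repeatedly below. First, if $\int_0^1\ov\nu(ch(t))\D t=\infty$ for all $c>0$, then $\lambda_h=\infty$. Second, if the integral is finite for a given $c$, then $tM(ch(t))=o(h(t))$. Since $|W_t^b|\le tM(b)$ when $W^b$ has not jumped, in this case
\begin{equation}\label{eq:W}
\p(|X_t-U_t^b|>b)\le t\ov\nu(b)\qquad\text{for $b=ch(t)$ and all small $t$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:incr}, $\omega(\delta)=\sup_{s\le\delta}\max\{C_0-C_s,C_T-C_{T-s}\}$ for $\delta\le T$. As $h$ is increasing and $C$ is bounded, part~(i) follows from Theorem~\ref{thm:one-sided}(i).

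Suppose that~\eqref{eq:test} holds and let $b=ch(t)$. The two numbers $\log\E[e^{\pm\theta U_t^b}]$ are non-negative and sum to $2t\phi_b(\theta)$. Hence
\[
\p(|U_t^b|>4b)\le2\inf_{\theta\ge0}e^{2t\phi_b(\theta)-4\theta b}\le2\inf_{\theta\ge0}e^{t\phi_b(\theta)-2\theta b},
\]
where we used that the last infimum is at most $1$. By~\eqref{eq:W}, $\p(|X_t|>5b)\le2F(t,b)$ for small $t$, so $\lambda_h\le5c$.

Conversely, let $c>2\lambda_h$ and put $\widehat X_t\coloneqq X_{t/2}-X'_{t/2}$, where $X'$ is an independent copy of $X$. We mark the quantities associated with $\widehat X$ by a hat. Part~(i) gives $\widehat\lambda_h^+\le2\lambda_h<c$. By Theorem~\ref{thm:one-sided}(ii), $\widehat\jmath_h<c$ and $\widehat\Lambda_h(c)<2c$. Since $\widehat\nu((b,1))=\ov\nu(b)/2$ and $\widehat\psi_b\ge\phi_b$, both terms of $F$ give finite contributions to~\eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
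Let $h(t)/t^a$ be non-decreasing on $(0,t_0]$. For $c<1$ and $t\le t_0$ we have $h(c^{1/a}t)\le ch(t)$. Hence $\int_0^1\ov\nu(ch(t))\D t$ is finite for all $c>0$ or for none, and in the latter case $\lambda_h=\infty$. Assume the former. Fix $c,\ve\in(0,1)$ and put $b=ch(t)$ and $v_c(t)\coloneqq tV(ch(t))/h(t)^2$.

Since $v_c\le v_1\le v_c+t\ov\nu(b)$, either $v_1\le(1+\ve)v_c$ or $v_1\le(1+1/\ve)t\ov\nu(b)$. Using $e^{-x}\le1/x$ in the second case, we get
\[
e^{-R^2/(2v_1)}\le e^{-R^2/(2(1+\ve)v_c)}+2R^{-2}(1+1/\ve)\,t\ov\nu(b).
\]
So $\Gamma_h$ is unchanged if $v_1$ is replaced by $v_c$ in its definition (this device is from~\cite[Sec.~3]{Einmahl}). If $R>\lambda_h$, then~\eqref{eq:W} shows that $\int_0^1\p(|U_t^b|>(R+c)h(t))t^{-1}\D t<\infty$. Lemma~\ref{lem:ID}(iii) with $y=(R+3c)h(t)$ then gives $\Gamma_h\le R+3c$. Thus $\Gamma_h\le\lambda_h$.

The reverse inequality is an estimate of Fuk--Nagaev type. Let $R>\Gamma_h$, $c\le R/4$ and $q>\max\{2,1/a\}$. Put $m(t)\coloneqq t\int_{[-h(t),h(t)]}|x/h(t)|^q\nu(\D x)$. For $h^{-1}(|x|)\le t\le t_0$ we have $h(t)\ge|x|(t/h^{-1}(|x|))^a$, so Fubini's theorem gives
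\[
\int_0^{t_0}m(t)\frac{\D t}{t}\le\frac{1}{aq-1}\int h^{-1}(|x|)\,\nu(\D x)<\infty.
\]
The inequality $e^w-1-w\le e^\ve w^2/2+e^{|w|}|w/\ve|^q$ yields, for $z\ge0$,
\[
\log\E\big[e^{\pm zU_t^b/h(t)}\big]\le\tfrac12e^\ve z^2v_1+e^{cz}(z/\ve)^qm.
\]
Put $R'=e^{\ve/2}R$. When $m<1$, choose $z=\min\{R'/(e^\ve v_1),\log(1/m)/(2c)\}$. The first term on the right is then at most $zR'/2$, and the second is bounded uniformly in $m$. Hence, for a constant $A\ge1$ not depending on $t$,
\[
\p(|U_t^b|>R'h(t))\le Ae^{-zR'/2}\le A\big(e^{-R^2/(2v_1)}+m\big).
\]
The final bound is trivially true when $m\ge1$. By~\eqref{eq:W}, $\lambda_h\le e^{\ve/2}R+c$, and so $\lambda_h\le\Gamma_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(i) Along a sequence $u\da0$ with $uM(u)/V(u)\to0$ we have $V(u)/u\to\infty$, because either $\sigma^2>0$ or $M(0+)=\infty$. So we can choose $x_n\in(0,1)$ inductively such that $a_n\coloneqq V(x_n)/x_n$ and $b_n\coloneqq x_n\log(n+1)$ satisfy
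\[
M(x_n)\le2^{-n}a_n,\qquad a_{n+1}\ge2a_n,\qquad b_{n+1}\le b_n/2.
\]
Define $h(t)\coloneqq\inf_n(b_n+a_nt)$. This function is concave and $h(0+)=0$. Moreover, $h(t)-a_1t$ is non-decreasing and $h(t)\ge\min\{b_n,a_nt\}$ for every $n$. Thus $h\in\mH$. We show that $1/8\le\lambda_h\le3$.

Since $e^w-1-w\le w^2$ for $|w|\le1$, the processes $\exp((\pm U_t^{x_n}-a_nt)/x_n)$ are supermartingales. The maximal inequality gives
\[
\p\big(|U_t^{x_n}|>2b_n+a_nt\text{ for some }t\big)\le2e^{-2b_n/x_n}=2(n+1)^{-2}.
\]
Let $S_t^n$ be the sum of the moduli of the jumps of $W^{x_n}$ up to time $t$. Then $S_t^n/t$ is a backward martingale with mean $M(x_n)$, so $\p(\sup_{t>0}S_t^n/t>a_n)\le2^{-n}$. Also, $|W_t^{x_n}|\le S_t^n+tM(x_n)$. By the Borel--Cantelli lemma, there is a.s.\ some $N$ such that $|X_t|\le3(b_n+a_nt)$ for all $t\ge0$ and $n\ge N$. Once $h(t)<b_N$, the indices $n<N$ do not affect the infimum defining $h(t)$. Hence $\lambda_h\le3$.

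Now let $t_n\coloneqq b_n/a_n$ and $t\in[t_n/2,t_n]$; these intervals are disjoint. We have $h(t)\le2b_n$ and $tV(x_n)\ge b_nx_n/2$. For large $n$, Lemma~\ref{lem:ID}(iii) applies with $b=b_n/4\ge x_n$ and $y=b_n$, giving $\p(|U_t^{x_n}|>b_n/2)\ge\kappa_{1,4}/(n+1)$. Since $\E|W_t^{x_n}|\le2tM(x_n)\le2^{1-n}b_n$, we obtain
\[
\p(|X_t|>h(t)/8)\ge\p(|X_t|>b_n/4)\ge\kappa_{1,4}/(n+1)-2^{3-n}.
\]
The right-hand side has a divergent sum, so $\lambda_h\ge1/8$.

(ii) There are $K,z_0>0$ such that $V(u)\le KuM(u)$ for $u\le2z_0$. Let
\[
Q(u)\coloneqq\ov\nu(u)+u^{-2}V(u)=\frac{\sigma^2}{u^2}+\int\min\{1,x^2/u^2\}\,\nu(\D x).
\]
For $z\le z_0$, Fubini's theorem and the bound $M(z)\le M(2z)+V(2z)/z$ give
\[
\int_z^\infty Q(u)\D u\le\frac{V(z)}{z}+2M(z)\le(6K+2)M(2z)\le(12K+4)\int_z^\infty\ov\nu(u)\D u.
\]
Suppose that $\int_0^1\ov\nu(ch(t))\D t<\infty$ for some $c>0$. The inverse $\varphi$ of $ch$ is convex and its right-derivative satisfies $\varphi'(0+)=0$. Therefore
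\begin{align*}
\int_0^{\varphi(z_0)}Q(ch(t))\D t=\int_0^{z_0}Q(u)\varphi'(u)\D u
&\le\int_{(0,z_0]}\int_z^\infty Q(u)\,\D u\,\D\varphi'(z)\\
&\le(12K+4)\int_0^\infty\ov\nu(ch(t))\D t<\infty.
\end{align*}
Since $Q$ is non-increasing and $u^2Q(u)$ is non-decreasing, $\int_0^1Q(ch(t))\D t$ is then finite for \emph{every} $c>0$. In particular, $\int_0^1\ov\nu(h(t))\D t<\infty$. By~\eqref{eq:W} and Chebyshev's inequality, $\p(|X_t|>2ch(t))\le tQ(ch(t))$ for small $t$, so $\lambda_h=0$. If instead $\int_0^1\ov\nu(ch(t))\D t=\infty$ for all $c>0$, then $\lambda_h=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:L2}]
Sufficiency is contained in~\cite[Props~1.2 \&~1.4]{GKM}, where the condition is written as $\int_0^1\log(1/t)\ov\nu(\sqrt t)\D t<\infty$. For necessity, note that $1-\cos x\le2\min\{x^2,1\}$ on $\R$ and $1-\cos x\ge x^2/3$ on $[-1,1]$. The L\'evy--Khintchine formula then gives
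\[
2\E[\min\{X_t^2/t,1\}]\ge1-\big|\E[e^{iX_t/\sqrt t}]\big|\ge1-e^{-V(\sqrt t)/3}.
\]
As $V$ is bounded, $I_2<\infty$ implies $\int_0^1V(u)u^{-1}\D u<\infty$. By Fubini's theorem, this is the stated condition.
\end{proof}

\section{Concluding remarks}

The proof of Lemma~\ref{lem:path} also gives the global H\"older constant, for which an upper bound was sought in~\cite[Sec.~3]{GKM}. For $h\in\mH$,
\[
H_h=\sup_{0<t\le T}\frac{\max\{-X_t,X_T-X_{T-t}\}}{h(t)}.
\]
Indeed, call the right-hand side $A$. Since $C\le X$ with equality at $0$ and $T$, we have $0\le A\le H_h$. If $A<\infty$, convexity of $-Ah$ gives $C_0-C_t\le Ah(t)$ and $C_T-C_{T-t}\le Ah(t)$, so $H_h\le A$ by~\eqref{eq:incr}.

\subsection{Moduli that are not concave}
\label{subsec:general}

Let $h:(0,T]\to(0,\infty)$ be non-decreasing with $h(0+)=0$, and define the concave function
\[
\widetilde h(t)\coloneqq\inf_{0<s\le T}(1+t/s)h(s),\qquad t\ge0.
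\]
Then $\widetilde h\le2h$ on $(0,T]$. Subadditivity gives $\omega(t)\le(1+t/s)\omega(s)$, so $\omega\le H_h\widetilde h$ whenever $H_h<\infty$. Hence $C$ is $h$-H\"older if and only if it is $\widetilde h$-H\"older. If $\liminf_{t\da0}h(t)/t<\infty$, then $\widetilde h(t)=O(t)$ and this fails, because $C$ is not Lipschitz. Otherwise $\widetilde h\in\mH$ and Theorem~\ref{thm:main}(ii) applies. The same inequalities show that $\widetilde h$ is an exact modulus whenever $h$ is. So in the setting of Theorem~\ref{thm:exact}(ii) there is no exact modulus at all, concave or not.

\subsection{Can the test be simplified?}

For irregular $h$, the classical criteria do not decide the problem. For standard Brownian motion, the function built in the proof of Theorem~\ref{thm:exact}(i) satisfies $h(t_n)\le2\sqrt{t_n\log(n+1)}$. If $x_n\to0$ fast enough, then $\liminf_{t\da0}h(t)/\sqrt{t\log\log(1/t)}=0$, although $k_h\le H_h<\infty$ a.s. (Thus the condition in~\cite[Cor.~3.1(i)]{GKM} is sufficient but not necessary.) In the opposite direction, both integrals in Corollary~\ref{cor:regular} may converge while $C$ fails to be $h$-H\"older.

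\begin{example}\label{ex:irregular}
Let $x_n=2^{-4^n}$ and let $X$ be centred with $\sigma^2=0$ and $\nu=\sum_{n\ge1}x_n^{-3/2}\delta_{x_n}$. Put $L_n=\log(n+2)$, $a_n=L_nx_n^{-1/2}$, $s_n=x_n/a_n$ and $h(t)=\inf_n(x_n+a_nt)$. Then $h\in\mH$ and $h(t)\ge\min\{x_n,a_{n+1}t\}$ for all $n$. Hence
\[
\int_0^1\ov\nu(h(t))\D t\le\sum_n x_n^{-3/2}h^{-1}(x_n)\le\sum_n x_n^{-1/2}/a_{n+1}<\infty.
\]
If $x_n\le h(t)<x_{n-1}$, then $V(h(t))\le2x_n^{1/2}$ and $h(t)\ge\max\{x_n,a_nt\}$. This gives
\[
\frac{h(t)^2}{2tV(h(t))}\ge\frac{L_n}{4}\max\{t/s_n,s_n/t\}.
\]
These $t$ contribute $O(n^{-R^2/4})$ to the integral defining $\Gamma_h$, so $\Gamma_h\le2$.

Now let $t\in[s_n/2,s_n]$ and $b=x_n/2$, so that $h(t)\le2x_n$ and $tD(b)\le2x_n$. The number of jumps of size $x_n$ up to time $t$ is Poisson with mean in $[1/(2L_n),1/L_n]$. By~\eqref{eq:dec} and Lemma~\ref{lem:ID}(i), for every $k\in\N$,
\[
\p(X_t>(k-3)x_n)\ge\kappa_1e^{-1}(2L_n)^{-k}/k!.
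\]
Since $\sum_nL_n^{-k}=\infty$ for every $k$, we conclude that $\lambda_h=\infty$.
\end{example}

\appendix
\section{Proof of Lemma~\ref{lem:ID}}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:ID}]
By scaling we may take $b=1$. Let $s^2$ be the Gaussian coefficient of $Y$ and $\psi(\theta)\coloneqq\log\E[e^{\theta Y}]\ge0$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\frac{\psi(\theta)}{\theta^2}=\frac{s^2}{2}+\int x^2\int_0^1(1-u)e^{u\theta x}\,\D u\,\mu(\D x).
\end{equation}
As $x\le1$ on the support of $\mu$, it follows that
\begin{equation}\label{eq:double}
\psi(2\theta)\le4e^\theta\psi(\theta),\qquad\theta\ge0.
\end{equation}

\emph{Part (i).} Let $\theta$ be the largest number in $(0,1]$ with $\psi(\theta)\le\ve$. Either $\theta=1$ or $\psi(\theta)=\ve$. In both cases $e^{\theta Y}>e^{-\ve}\E[e^{\theta Y}]$ implies $Y>-\ve$. The Paley--Zygmund inequality and~\eqref{eq:double} give
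\[
\p(Y>-\ve)\ge(1-e^{-\ve})^2e^{2\psi(\theta)-\psi(2\theta)}\ge(1-e^{-\ve})^2e^{-4e\ve}\eqqcolon\kappa_\ve.
\]

\emph{Part (ii).} The infimum is at most $1$, so the case $y\le1$ follows from (i). Let $1<y\le K$ and put
\[
\eta\coloneqq\ve/2,\qquad m\coloneqq y-\eta,\qquad\rho\coloneqq\eta^2/(4K).
\]
If $\psi'<m$ on $[0,\infty)$, then the infimum is $0$ and there is nothing to prove. Otherwise choose $\theta>0$ with $\psi'(\theta)=m$ and define $\D\Q\coloneqq e^{\theta Y-\psi(\theta)}\D\p$. Under $\Q$, the variable $Y$ is infinitely divisible with Gaussian coefficient $s^2$, L\'evy measure $e^{\theta x}\mu(\D x)$ and mean
\begin{equation}\label{eq:mean}
m=s^2\theta+\int x(e^{\theta x}-1)\,\mu(\D x)\le K.
\end{equation}

\underline{Case 1: $\theta\le1/\rho$.} Part (i), applied under $\Q$, gives $\Q(Y>y-\ve)\ge\kappa_\eta$. Convexity gives $\psi(\theta)\le\theta m\le K/\rho$. By the Cauchy--Schwarz inequality and~\eqref{eq:double},
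\[
\p(Y>y-\ve)\ge\Q(Y>y-\ve)^2e^{2\psi(\theta)-\psi(2\theta)}\ge\kappa_\eta^2\exp(-4Ke^{1/\rho}/\rho),
\]
which suffices.

\underline{Case 2: $\theta>1/\rho$.} Under $\Q$, $Y$ has the law of $U+W$, where $W$ is the compound Poisson sum of the jumps in $(\rho,1]$ and $U$ is independent of $W$. The inequality $w^2e^w\le(1+w^+)w(e^w-1)$, valid for all real $w$, yields
\[
x^2e^{\theta x}\le(1/\theta+x^+)\,x(e^{\theta x}-1).
\]
The integrand in~\eqref{eq:mean} is non-negative. Hence the variance of $U$ and the intensity $r$ of $W$ satisfy
\[
\mathrm{Var}_\Q(U)\le(1/\theta+\rho)m\le\eta^2/2,\qquad
r\le\rho^{-2}(1/\theta+1)m\le r_0\coloneqq2K/\rho^2.
\]
In particular, $\Q(|U-\E_\Q U|<\eta)\ge1/2$. We claim that $\ov w\coloneqq\E_\Q W$ satisfies
\begin{equation}\label{eq:window}
\Q(\ov w-1<W\le\ov w)\ge p_0\coloneqq e^{-r_0}/\lfloor r_0/\rho\rfloor!.
\end{equation}
If $\ov w<1$, this follows from $\Q(W=0)=e^{-r}$. If $\ov w\ge1$, then $1\le\ov w\le r\le r_0$. Write $W=S_N$, where $S$ is a random walk with steps in $(\rho,1]$ and $N$ is an independent Poisson variable with mean $r$. The last index $\tau$ with $S_\tau\le\ov w$ satisfies $S_\tau>\ov w-1$ and $\tau\le r_0/\rho$. Since $\tau$ is independent of $N$ and $r\ge1$, we have $\Q(N=\tau)\ge p_0$, proving~\eqref{eq:window}.

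As $\E_\Q U+\ov w=y-\eta$, the event $B\coloneqq\{y-1-\ve<Y\le y\}$ has $\Q(B)\ge p_0/2$. On $B$ we have $\D\p/\D\Q\ge e^{\psi(\theta)-\theta y}$. Therefore
\[
\p(Y>y-1-\ve)\ge\p(B)\ge\tfrac12p_0\,\E[e^{\theta(Y-y)}],
\]
which proves (ii).

\emph{Part (iii).} The right-hand side of~\eqref{eq:taylor} is convex in $\theta\in\R$ and equals $v/2$ at $0$. It is therefore at least $v/2$ on one of the two half-lines. Replacing $Y$ by $-Y$ if necessary, we have $\psi(\theta)\ge v\theta^2/2$ for all $\theta\ge0$. Then $\inf_{\theta\ge0}\E[e^{\theta(Y-y)}]\ge e^{-y^2/(2v)}$, and (ii) with $\ve=1$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Smooth} D.~Bang, J.~Gonz\'alez C\'azares and A.~Mijatovi\'c. When is the convex hull of a L\'evy path smooth? arXiv:2205.14416.

\bibitem{HowSmooth} D.~Bang, J.~Gonz\'alez C\'azares and A.~Mijatovi\'c. How smooth can the convex hull of a L\'evy path be? arXiv:2206.09928.

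\bibitem{BDM} J.~Bertoin, R.~A.~Doney and R.~A.~Maller. Passage of L\'evy processes across power law boundaries at small times. \emph{Ann. Probab.} 36 (2008), 160--197.

\bibitem{Einmahl} U.~Einmahl. LIL type behavior of multivariate L\'evy processes at zero. \emph{Trans. Amer. Math. Soc.} 372 (2019), 6437--6464.

\bibitem{Erickson} K.~B.~Erickson. The strong law of large numbers when the mean is undefined. \emph{Trans. Amer. Math. Soc.} 185 (1973), 371--381.

\bibitem{GKM} J.~Gonz\'alez C\'azares, D.~Kramer-Bang and A.~Mijatovi\'c. H\"older continuity of the convex minorant of a L\'evy process. arXiv:2207.12433.

\bibitem{HK} M.~G.~Hahn and M.~J.~Klass. Approximation of partial sums of arbitrary i.i.d.\ random variables and the precision of the usual exponential upper bound. \emph{Ann. Probab.} 25 (1997), 1451--1470.

\bibitem{Kesten} H.~Kesten. Sums of independent random variables---without moment conditions. \emph{Ann. Math. Statist.} 43 (1972), 701--732.

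\bibitem{Kh} A.~Khintchine. Sur la croissance locale des processus stochastiques homog\`enes \`a accroissements ind\'ependants. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 3 (1939), 487--508.

\bibitem{Kuhn} F.~K\"uhn. Upper functions for sample paths of L\'evy(-type) processes. \emph{Bernoulli} 28 (2022), 2874--2908.

\bibitem{MP} A.~I.~Martikainen and V.~V.~Petrov. On necessary and sufficient conditions for the law of the iterated logarithm. \emph{Theory Probab. Appl.} 22 (1977), 16--23.

\bibitem{Nagaev} S.~V.~Nagaev. On necessary and sufficient conditions for the strong law of large numbers. \emph{Theory Probab. Appl.} 17 (1972), 573--581.

\bibitem{PUB} J.~Pitman and G.~Uribe Bravo. The convex minorant of a L\'evy process. \emph{Ann. Probab.} 40 (2012), 1636--1674.

\bibitem{Pruitt} W.~E.~Pruitt. General one-sided laws of the iterated logarithm. \emph{Ann. Probab.} 9 (1981), 1--48.

\bibitem{Sato} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Revised edition, Cambridge University Press, 2013.

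\bibitem{Savov09} M.~Savov. Small time two-sided LIL behavior for L\'evy processes at zero. \emph{Probab. Theory Related Fields} 144 (2009), 79--98.

\bibitem{Savov10} M.~Savov. Small time one-sided LIL behavior for L\'evy processes at zero. \emph{J. Theoret. Probab.} 23 (2010), 209--236.

\bibitem{WK} I.~S.~Wee and Y.~K.~Kim. General laws of the iterated logarithm for L\'evy processes. \emph{J. Korean Statist. Soc.} 17 (1988), 30--45.

\end{thebibliography}

\end{document}
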